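\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lspan}{span}

\begin{document}

\title[The length realizability problem]{The length realizability problem for generating sets of the full matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length of a generating set of $M_n(\F)$ is the least $\ell$ for which the words of length at most $\ell$ in the generators span $M_n(\F)$. We prove that over an infinite field, and for every $g\ge2$, each integer between the smallest length of a generating $g$-tuple and Paz's number $2n-2$ is the length of such a tuple. In particular, every integer $\ell$ with $2\log_2n\le\ell\le2n-2$ is the length of a pair of symmetric matrices.
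\end{abstract}

\maketitle

\section{Introduction and the Main Result}

How long do products of given matrices have to be before they span the algebra these matrices generate? The question arises in the classification of matrix tuples up to similarity \cite{Laf86}, and a homogeneous version of it governs the primitivity of quantum channels \cite{JC24}. For generators of the full matrix algebra $M_n(\F)$, the answer is called the \emph{length} of the generating set. It is of order $\log n$ for a generic pair, it equals $2n-2$ for certain special pairs, and Paz \cite{Paz84} conjectured that it is never larger. This paper concerns the values in between (cf.~\cite{LR11,GMM16}).

\begin{prob}[The length realizability problem]\label{prob:main}
Let $n,g\ge2$. Is every integer between the smallest length of a generating $g$-tuple of $M_n(\F)$ and $2n-2$ the length of a generating $g$-tuple?
\end{prob}

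Semicontinuity does not answer this, since the length may jump by more than one under specialization. Gaps do occur in closely related settings. Guterman, Markova and Mehrmann \cite{GMM16} studied realizability for pairs satisfying $AB=qBA$. They showed that all values in the possible range occur for commuting and for product-nilpotent pairs, while some values are missed for the other quasi-commuting pairs.

Most work on lengths has been devoted to upper bounds. Paz's quadratic bound was lowered to $O(n^{3/2})$ by Pappacena \cite{Pap97} and to $O(n\log n)$ by Shitov \cite{Shi19}. Recently Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} obtained the bound $3n/\sqrt2-2$, and proved Paz's conjecture for $n\le33$ and for odd $n\le43$. As for the values attained, the example of length $2n-2$ goes back to Laffey \cite{Laf86}. Longstaff and Rosenthal \cite{LR11} showed that every irreducible complex pair containing a matrix of rank one has length $2n-2$. They also gave pairs of length $n$ and a $5\times5$ pair of length $4$, and began the study of lower bounds. At the lower end, Klep and \v Spenko \cite{KS16} proved that a generic $g$-tuple has length at most $2\lceil\log_gn\rceil$.

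We answer Problem \ref{prob:main} affirmatively over all infinite fields.

\begin{thm}\label{thm:main}
Let $\F$ be an infinite field and let $n,g\ge2$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:sym} If $\ell\le2n-2$ is an integer with $g^\ell\ge(g-1)n^2$, then there is a $g$-tuple of symmetric matrices that generates $M_n(\F)$ and has length exactly $\ell$.
\item\label{it:nogap} Let $\lambda_g(n)$ be the smallest length of a $g$-tuple generating $M_n(\F)$. Then every integer $\ell$ with $\lambda_g(n)\le\ell\le2n-2$ is the length of a $g$-tuple generating $M_n(\F)$.
\end{enumerate}
\end{thm}

For pairs, the hypothesis in \ref{it:sym} reads $2\log_2n\le\ell\le2n-2$, whereas no pair has length below $\lfloor2\log_2n\rfloor$. Two things are left open. We locate $\lambda_g(n)$ only to within one (Remark \ref{rem:min}), and we do not address Paz's conjecture, that is, the absence of lengths above $2n-2$. In the orders covered by \cite{VGSA}, the theorem shows that the set of all lengths of generating $g$-tuples is exactly $\{\lambda_g(n),\ldots,2n-2\}$.

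The difficulty is to control the length from both sides at once. Genericity gives upper bounds, while lower bounds require special position. We combine the two by attaching leaves, or a single path, to the graph of a smaller tuple, with a parameter $\eps$ as the weight of the new edges. Spanning is checked at $\eps=0$, and the matching lower bound is read off from two entries in transposed positions. The argument is elementary and uses none of the results quoted above.

\subsection{Reader's guide}
Section \ref{sec:prelim} contains notation and the criterion we use for lower bounds. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The operation of attaching leaves and the plan of the proof are given in Subsection \ref{subsec:leaves}. Subsection \ref{subsec:23} treats the lengths $2$ and $3$, Subsection \ref{subsec:low} the lengths up to $n$, and Subsection \ref{subsec:high} those above $n$. The cases are assembled in Subsection \ref{subsec:end}. Appendix \ref{app:shift} gives a second construction of the large lengths.

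\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is an infinite field. We write $E_{ij}$ for the matrix units and $Z_{ij}$ for the entries of a matrix $Z$. A tuple is called \textbf{symmetric} if each of its members is a symmetric matrix.

\subsection{Words and lengths}
A \textbf{word} is an element of the free monoid on the letters $x_1,\ldots,x_g$. For $A=(A_1,\ldots,A_g)\in M_n(\F)^g$, let $L_k(A)$ be the span of the matrices $w(A)$, where $w$ runs through the words of length at most $k$. The empty word evaluates to $I_n$. The \textbf{length} $\len(A)$ is the least $k$ with $L_k(A)=M_n(\F)$, and is infinite if $A$ does not generate $M_n(\F)$. Counting words gives
\begin{equation}\label{eq:count}
1+g+\cdots+g^{\len(A)}\ge n^2 .
\end{equation}

\begin{remark}\label{rem:basic}
The following facts will be used repeatedly.
\begin{enumerate}[label={\rm(\alph*)}]
\item Adding scalar matrices to the $A_a$, or appending zero matrices to the tuple, does not change the spaces $L_k(A)$.
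\item If $A$ is symmetric, then each $L_k(A)$ is closed under transposition.
\item The condition $\len(A)\le k$ is Zariski open, since it says that some minor is nonzero. For the same reason, if finitely many vectors depend polynomially on $\eps$ and span their ambient space at $\eps=0$, then they span it for all but finitely many $\eps\in\F$.
\item If $A$ generates $M_n(\F)$ and $u$ is a nonzero row vector, then $uL_{n-1}(A)$ is the space of all row vectors. Indeed, the spaces $uL_k(A)$ increase strictly until they reach a nonzero invariant subspace.
\end{enumerate}
\end{remark}

\subsection{Graphs and marked tuples}
The \textbf{graph} of a symmetric tuple $A$ has the row indices as its vertices. Two distinct vertices $i,j$ are adjacent if $(A_a)_{ij}\ne0$ for some $a$. The entry $w(A)_{ij}$ is a sum over walks between $i$ and $j$ with one step for each letter of $w$, where a step either follows an edge or stays at a vertex.

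We call a symmetric tuple $A$ \textbf{$\ell$-marked} if its graph has distinct vertices $i,j$ at distance $\ell-1$ such that
\begin{equation}\label{eq:marked}
w(A)_{ij}=w(A)_{ji}\qquad\text{for all words $w$ of length $\ell-1$.}
\end{equation}
Only shortest paths contribute to the entries in \eqref{eq:marked}. Hence the property does not depend on the diagonal entries of the $A_a$.

\begin{lemma}\label{lem:marked}
If $A$ is $\ell$-marked, then $\len(A)\ge\ell$.
\end{lemma}

\begin{proof}
For words of length less than $\ell-1$ both entries in \eqref{eq:marked} vanish. So the nonzero functional $Z\mapsto Z_{ij}-Z_{ji}$ annihilates $L_{\ell-1}(A)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $g\ge2$. We say that $(n,\ell)$ is \textbf{attained} if there is an $\ell$-marked tuple in $M_n(\F)^g$ of length at most $\ell$. By Lemma \ref{lem:marked}, such a tuple has length exactly $\ell$.

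\subsection{Leaves and the plan of the proof}\label{subsec:leaves}

\subsubsection{Attaching leaves}
Let $X=(X_1,\ldots,X_g)\in M_h(\F)^g$ be symmetric, and choose a set
\[
\Lambda\subseteq\{2,\ldots,g\}\times\{1,\ldots,h\}.
\]
Each $(a,i)\in\Lambda$ will be a new vertex, joined to the old vertex $i$ through the letter $x_a$. Let $P_a$ be the $h\times|\Lambda|$ matrix whose entry in row $i$ and column $(a,i)$ is $1$ whenever $(a,i)\in\Lambda$, and whose other entries are $0$. Thus $P_1=0$. For $\eps\in\F$ put
\begin{equation}\label{eq:leaves}
A_a=\begin{pmatrix}X_a&\eps P_a\\ \eps P_a^T&0\end{pmatrix},\qquad a=1,\ldots,g.
\end{equation}
These are symmetric matrices of size $n=h+|\Lambda|$.

\begin{lemma}\label{lem:leaves}
Suppose that $X_1$ is invertible and $\len(X)\le\ell$. Then $\len(A)\le\ell+2$ for all but finitely many $\eps$.
\end{lemma}

\begin{proof}
For $\eps\ne0$ let $D=I_h\oplus\eps^{-1}I_{|\Lambda|}$. The matrices
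\[
DA_a=\begin{pmatrix}X_a&\eps P_a\\ P_a^T&0\end{pmatrix},\qquad
A_bD=\begin{pmatrix}X_b&P_b\\ \eps P_b^T&0\end{pmatrix}
\]
are polynomial in $\eps$, and hence so are the matrices
\begin{equation}\label{eq:family}
DA_a\,w(A)\,A_bD,\qquad 1\le a,b\le g,\quad w\text{ of length at most }\ell .
\end{equation}
The value of \eqref{eq:family} at $\eps=0$ is
\[
C_a\,w(X)\,C_b^T,\qquad\text{where}\quad C_a=\begin{pmatrix}X_a\\ P_a^T\end{pmatrix}.
\]
The matrices $w(X)$ span $M_h(\F)$. So the span of these values contains $uv^T$ for every column $u$ of any $C_a$ and every column $v$ of any $C_b$.

Since $X_1$ is invertible and $P_1=0$, the columns of $C_1$ span $\F^h\oplus0$. Modulo this subspace, the $i$th column of $C_a$ is the basis vector indexed by $(a,i)$, whenever $(a,i)\in\Lambda$. Thus the columns of $C_1,\ldots,C_g$ span $\F^n$, and the family \eqref{eq:family} spans $M_n(\F)$ at $\eps=0$. It follows that $D\,L_{\ell+2}(A)\,D=M_n(\F)$ for all but finitely many nonzero $\eps$. As $D$ is invertible, this proves the lemma.
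\end{proof}

\begin{prop}\label{prop:step}
If $(h,\ell)$ is attained and $h+2\le n\le gh$, then $(n,\ell+2)$ is attained.
\end{prop}

\begin{proof}
Let $X\in M_h(\F)^g$ have length $\ell$ and be $\ell$-marked by the vertices $i,j$. After adding a scalar matrix to $X_1$, we may assume that $X_1$ is invertible. Since $2\le n-h\le(g-1)h$, there is a set $\Lambda$ with $n-h$ elements containing $i'=(2,i)$ and $j'=(2,j)$. By Lemma \ref{lem:leaves}, we can choose $\eps\ne0$ so that the tuple \eqref{eq:leaves} has length at most $\ell+2$.

Every new vertex has exactly one neighbor. Hence $i'$ and $j'$ are at distance $\ell+1$, and a shortest path between them consists of a shortest path between $i$ and $j$ in the graph of $X$, with one new edge at each end. Let $w$ be a word of length $\ell+1$. If $w=x_2mx_2$, then
\[
w(A)_{i'j'}=\eps^2m(X)_{ij}=\eps^2m(X)_{ji}=w(A)_{j'i'} .
\]
Otherwise both entries are zero. Therefore $A$ is $(\ell+2)$-marked.
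\end{proof}

\subsubsection{The plan}
Proposition \ref{prop:step} raises the length by exactly two, while the new size can be anything from $h+2$ to $gh$. Starting from examples of lengths $2$ and $3$, it will give all the required lengths $\ell\le n$. It cannot give more, because an $\ell$-marked tuple has size at least $\ell$. For $\ell>n$ we attach a path with about $\ell/2$ vertices instead. A word then has to travel along this path and back in order to distinguish two entries at its far end.

\subsection{$\ell=2$ and $\ell=3$}\label{subsec:23}
In this subsection rows and columns are indexed by $0,1,\ldots,n-1$, and generators that are not specified are zero.

\begin{lemma}\label{lem:2}
If $2\le n\le g$, then $(n,2)$ is attained.
\end{lemma}

\begin{proof}
Put $A_1=E_{00}$ and $A_{a+1}=E_{0a}+E_{a0}$ for $1\le a\le n-1$. Then
\[
A_1A_{a+1}=E_{0a},\qquad A_{a+1}A_1=E_{a0},\qquad A_{a+1}A_{b+1}=E_{ab}+\delta_{ab}E_{00},
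\]
so $L_2(A)=M_n(\F)$. The adjacent vertices $0$ and $1$ satisfy \eqref{eq:marked} because the generators are symmetric.
\end{proof}

\begin{lemma}\label{lem:3}
If $3\le n\le g+1$, then $(n,3)$ is attained.
\end{lemma}

\begin{proof}
Choose $c\in\F\setminus\{0,1\}$ and put
\begin{gather*}
A_1=E_{00}+cE_{11},\qquad A_2=E_{01}+E_{10}+E_{02}+E_{20},\\
A_a=E_{0a}+E_{a0}\qquad(3\le a\le n-1).
\end{gather*}
The matrices $E_{00}$ and $E_{11}$ are linear combinations of $A_1$ and $A_1^2$, so they lie in $L_2(A)$. For $3\le a,b\le n-1$, the following matrices therefore belong to $L_3(A)$:
\begin{gather*}
A_2E_{11}=E_{01},\qquad E_{00}A_2=E_{01}+E_{02},\qquad E_{00}A_a=E_{0a},\\
A_1A_2^2=2E_{00}+cE_{11}+cE_{12},\qquad A_2^2=2E_{00}+E_{11}+E_{12}+E_{21}+E_{22},\\
A_1A_2A_a=cE_{1a},\qquad A_2A_a=E_{1a}+E_{2a},\qquad A_aA_b=E_{ab}+\delta_{ab}E_{00}.
\end{gather*}
Reading this list in order and taking transposes, we find every matrix unit in $L_3(A)$.

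The vertices $1$ and $2$ are at distance $2$. The only word of length $2$ with a nonzero entry in position $(1,2)$ or $(2,1)$ is $x_2^2$, and for it both entries are $1$. Hence $A$ is $3$-marked.
\end{proof}

\subsection{$\ell\le n$}\label{subsec:low}
For $\ell\ge2$ define
\[
N(\ell)=\begin{cases}g^{\ell/2},&\ell\text{ even},\\ (g+1)\,g^{(\ell-3)/2},&\ell\text{ odd}.\end{cases}
\]
Thus $N(2)=g$, $N(3)=g+1$ and $N(\ell+2)=gN(\ell)$. In particular, $N(\ell)\ge\ell$.

\begin{prop}\label{prop:low}
If $2\le\ell\le n\le N(\ell)$, then $(n,\ell)$ is attained.
\end{prop}

\begin{proof}
The cases $\ell=2,3$ are Lemmas \ref{lem:2} and \ref{lem:3}. Assume the statement for $\ell$, and let $\ell+2\le n\le gN(\ell)$. Put $h=\min\{n-2,N(\ell)\}$. Then $\ell\le h\le N(\ell)$, so $(h,\ell)$ is attained. Moreover $n\le gh$. This is the hypothesis on $n$ if $h=N(\ell)$, and it follows from $n\ge4$ if $h=n-2$. By Proposition \ref{prop:step}, $(n,\ell+2)$ is attained.
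\end{proof}

\subsection{$\ell>n$}\label{subsec:high}
Two generators suffice in this range. We first choose the pair to which the path will be attached.

\begin{lemma}\label{lem:core}
Let $d\in\{1,2\}$ and $h\ge d$. There are symmetric matrices $X,Y\in M_h(\F)$ such that $\len(X,Y)\le h$, the matrix $X$ is invertible, $(X^d)_{11}\ne0$, and $X_{11}=0$ in case $d=2$.
\end{lemma}

\begin{proof}
For $h=1$ take $X=1$ and $Y=0$. Let $h\ge2$. By Proposition \ref{prop:low} with $g=2$ and $n=\ell=h$, the condition $\len(X,Y)\le h$ defines a nonempty Zariski open set of symmetric pairs. Since $\F$ is infinite, this set meets every other nonempty open set.

For $d=1$, intersect it with the set where $X_{11}\det X\ne0$. For $d=2$, write $X'=X-X_{11}I_h$ and intersect it with the set where $((X')^2)_{11}\det X'\ne0$. The latter is nonempty, as $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus I_{h-2}$ shows. The pair $(X',Y)$ then has the required properties.
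\end{proof}

\begin{prop}\label{prop:high}
If $n<\ell\le2n-2$, then there is a pair of symmetric matrices in $M_n(\F)$ of length exactly $\ell$.
\end{prop}

\begin{proof}
The hypothesis forces $n\ge3$ and $\ell\ge4$. Write
\[
\ell=2r-1+d,\qquad d\in\{1,2\},\qquad h=n-r .
\]
Then $r=\lfloor\ell/2\rfloor\ge2$. If $d=1$ then $r\le n-1$, and if $d=2$ then $r\le n-2$. So $h\ge d$, and we can take $X,Y$ as in Lemma \ref{lem:core}.

Denote the standard basis of $\F^n$ by $e_1,\ldots,e_h,f_1,\ldots,f_r$, and set $f_0=e_1$. Define
\[
A=X\oplus0,\qquad B=(Y\oplus0)+\eps\sum_{k=1}^r\big(f_{k-1}f_k^T+f_kf_{k-1}^T\big),
\]
and abbreviate $L_k=L_k(A,B)$. For $0\le k\le r$ let
\[
V_k=\lspan\{e_1,\ldots,e_h,f_1,\ldots,f_k\},
\]
and let $V_jV_k^T$ denote the span of the matrices $uv^T$ with $u\in V_j$ and $v\in V_k$. Induction on $k$ gives
\begin{equation}\label{eq:travel}
B^kv\in\eps^k(e_1^Tv)f_k+V_{k-1}\qquad(v\in V_0,\ 1\le k\le r).
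\end{equation}

For each word $w$, the matrix $A\,w(A,B)A$ lies in $V_0V_0^T$. It is polynomial in $\eps$ and equals $Xw(X,Y)X\oplus0$ at $\eps=0$. Since $X$ is invertible and $\len(X,Y)\le h$, parts (c) and (d) of Remark \ref{rem:basic} allow us to fix $\eps\ne0$ such that
\begin{equation}\label{eq:head}
AL_hA=V_0V_0^T,\qquad e_1^TAL_{h-1}A=\{u^T\mid u\in V_0\}.
\end{equation}

\emph{The upper bound.} As $h+2\le n<\ell$, the first equality in \eqref{eq:head} gives $V_0V_0^T\subseteq L_\ell$.

Next let $u\in V_0$ and $1\le k\le r$. By the second equality, there is $Z\in AL_{h-1}A$ with $e_1^TZ=u^T$. Since $k+h+1\le n+1\le\ell$, we have $B^kZ\in L_\ell$. By \eqref{eq:travel},
\[
B^kZ\in\eps^kf_ku^T+V_{k-1}V_0^T .
\]
Induction on $k$ yields $V_rV_0^T\subseteq L_\ell$, and transposition yields $V_0V_r^T\subseteq L_\ell$.

Now let $1\le j,k\le r$ with $j+k\le2r-1$. Then $B^jA^dB^k\in L_\ell$. Applying \eqref{eq:travel} on both sides, we get
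\[
B^jA^dB^k\in\eps^{j+k}(X^d)_{11}\,f_jf_k^T+V_{j-1}V_k^T+V_jV_{k-1}^T .
\]
The coefficient of $f_jf_k^T$ is nonzero, so induction on $j+k$ shows that $V_jV_k^T\subseteq L_\ell$. Thus $L_\ell$ contains every matrix unit except possibly $f_rf_r^T$. It also contains $I_n$, and hence $L_\ell=M_n(\F)$.

\emph{The lower bound.} We show that the nonzero functional
\[
\varphi(Z)=f_r^TZf_{r-1}-f_{r-1}^TZf_r
\]
vanishes on $L_{\ell-1}$. It vanishes on the powers of $B$, which are symmetric.

Any other product of the generators has the form $W=B^jMB^k$, where $M$ is a product that begins and ends with $A$ (possibly $M=A$). Since $M\in V_0V_0^T$, formula \eqref{eq:travel} shows that $f_r^TWf_{r-1}=0$ unless $j\ge r$ and $k\ge r-1$. In that case $W$ has at least $2r$ factors. If it has exactly $2r$, then $W=B^rAB^{r-1}$ and
\[
f_r^TWf_{r-1}=\eps^{2r-1}X_{11},
\]
which is zero when $d=2$. So for both values of $d$ we have $f_r^TWf_{r-1}=0$ whenever $W$ has at most $\ell-1=2r-2+d$ factors. The same argument applied to $W^T$ gives $f_{r-1}^TWf_r=0$. Hence $\varphi$ annihilates $L_{\ell-1}$.
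\end{proof}

\subsection{Conclusion of the proof}\label{subsec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{it:sym} The inequalities $g^\ell\ge(g-1)n^2\ge4(g-1)>g$ imply $\ell\ge2$. If $\ell>n$, take the pair from Proposition \ref{prop:high} and append $g-2$ zero matrices.

Suppose that $\ell\le n$. We have $N(\ell)^2\ge g^\ell/(g-1)$. This is clear for even $\ell$, and for odd $\ell$ it follows from
\[
(g+1)^2(g-1)=g^3+g^2-g-1\ge g^3 .
\]
Hence $n\le N(\ell)$, and Proposition \ref{prop:low} applies.

\ref{it:nogap} Generating $g$-tuples exist, by \ref{it:sym} for pairs with $\ell=2n-2$. The value $\lambda_g(n)$ occurs by definition. If $\ell>\lambda_g(n)$, then \eqref{eq:count} gives
\[
n^2\le1+g+\cdots+g^{\ell-1}<\frac{g^\ell}{g-1},
\]
so $\ell$ occurs by \ref{it:sym}.
\end{proof}

\begin{remark}\label{rem:min}
Let $\ell_0$ be the least integer with $1+g+\cdots+g^{\ell_0}\ge n^2$. The argument just given realizes every $\ell$ with $\ell_0<\ell\le2n-2$. Together with \eqref{eq:count} and $\lambda_g(n)\le2n-2$, this shows that $\lambda_g(n)\in\{\ell_0,\ell_0+1\}$.
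\end{remark}

Because the tuples in Theorem \ref{thm:main}\ref{it:sym} are symmetric, we also obtain a statement about a single matrix and its adjoint.

\begin{cor}
Let $n\ge2$. For every integer $\ell$ with $2\log_2n\le\ell\le2n-2$ there is $T\in M_n(\C)$ with $\len(T,T^*)=\ell$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}\ref{it:sym} with $\F=\R$ and $g=2$ to get a real symmetric pair $(A,B)$ of length $\ell$, and put $T=A+\sqrt{-1}\,B$. Extension of scalars does not change the length, and the pairs $(T,T^*)$ and $(A,B)$ have the same complex span.
\end{proof}

\appendix

\section{An Alternative Construction for $\ell\ge n$}\label{app:shift}

If symmetry is not required, all the lengths from $n$ to $2n-2$ can be obtained from a diagonal matrix and the cyclic shift. This construction is independent of Section \ref{sec:proof}.

Let $1\le r\le n-1$. Choose a sequence $(s_i)_{i\in\Z/n\Z}$ in $\F$ such that $s_0=\cdots=s_{r-1}=0$, the remaining terms are distinct and nonzero, and the matrix $(s_{i+j})_{i,j}$ is invertible. This is possible because the determinant of that matrix is a nonzero polynomial in $s_r,\ldots,s_{n-1}$: it equals $\pm1$ when one of them is $1$ and the others are $0$. Let $D=\diag(s_i)$, and let $C$ be the shift given by $Ce_i=e_{i+1}$.

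\begin{prop}
The pair $(D,C)$ has length $n+r-1$.
\end{prop}

\begin{proof}
Put $\ell=n+r-1$. A product of $k$ factors $C$ and $d$ factors $D$ equals
\[
C^k\diag\big(m(s_i,s_{i+1},\ldots,s_{i+k})\big)
\]
for a monomial $m$ of degree $d$, and every such monomial arises. Let $\mathcal P_{k,d}$ be the space of functions on $\Z/n\Z$ of the form $i\mapsto p(s_i,\ldots,s_{i+k})$ with $\deg p\le d$. By the choice of the $s_i$,
\begin{equation}\label{eq:linear}
\dim\mathcal P_{k,1}\ge\min\{k+1,n\}.
\end{equation}

For the upper bound, fix $0\le k\le n-1$. We show that $L_\ell(D,C)$ contains $C^k\Delta$ for every diagonal matrix $\Delta$.

If $k\le r-2$, use the products with $k+n$ factors $C$ and at most one factor $D$. They have length at most $\ell$, and $\mathcal P_{k+n,1}$ consists of all functions by \eqref{eq:linear}.

If $k\ge r-1$, then the $n$ vectors $(s_i,\ldots,s_{i+k})$ are distinct. Indeed, at most one of them is zero, and the value and position of any nonzero coordinate determine $i$. An equality $\mathcal P_{k,d}=\mathcal P_{k,d+1}$ would therefore make this space a unital algebra that separates points, which is the algebra of all functions. So these spaces increase strictly until they have dimension $n$. By \eqref{eq:linear}, this happens for some $d\le n-k$. Products of length at most $n\le\ell$ thus suffice.

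For the lower bound, suppose first that $r=1$. The only product of length less than $n$ with a nonzero entry in a position $(i-1,i)$ is $C^{n-1}$. Hence these $n$ entries coincide on $L_{n-1}(D,C)$.

Now let $r\ge2$ and $k=r-2$. A product of length less than $\ell=k+n+1$ with a nonzero entry in position $(k,0)$ or $(k+1,1)$ either equals $C^{k+n}$ or has exactly $k$ factors $C$. In both cases the two entries are equal, in the second because $s_0=\cdots=s_{k+1}$. Hence $L_{\ell-1}(D,C)\ne M_n(\F)$.
\end{proof}

\end{document}
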